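\documentclass{amsart}
\usepackage{amssymb,enumerate}

\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\adef}{adef}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Generating Induced Modules over Free Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=G_1*\dots*G_n$ and $M=\bigoplus_i M_i\otimes_{\Z G_i}\Z G$.
Gruenberg and Linnell gave a formula for the number of generators of
$M$ when the $M_i$ are ``good''. We determine the stable number of
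generators of $M$ for arbitrary groups $G_i$ and arbitrary finitely
generated modules $M_i$. Stabilisation is needed even for good
modules. For the ordinary number of generators we obtain an upper
bound with no hypotheses and an optimal error term, and the exact
value when the $G_i$ are finite. We also find the number of
generators of the natural relation module of any free product of groups
$G_i\times\Z^{r_i}$ with $G_i$ finite. This proves a conjecture of
Gruenberg and Linnell, without the restriction on the $G_i$ that they
anticipated.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

If $V$ is a finitely generated module over a group ring $KG$, write
$d_G(V)$ for the least size of a generating set of $V$, and call
\[
s_G(V)=\min_{k\ge0}\bigl\{d_G\bigl(V\oplus(KG)^k\bigr)-k\bigr\}
\]
the \emph{stable number of generators}. We study these numbers for
\begin{equation}\label{Einduced}
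G=G_1*\dots*G_n,\qquad M=\bigoplus_{i=1}^nM_i\otimes_{\Z G_i}\Z G,
\end{equation}
where $M_i$ is a finitely generated $\Z G_i$-module. The main examples
are the augmentation ideal $\Delta G$ and the relation module
$\overline R=R/R'$ of a presentation $G=F/R$ assembled from finite
presentations of the factors. The \emph{abelianised defect}
$\adef(G)$ is the minimum of $d_G(\overline R)-d(F)$ over all finite
presentations, where $d(F)$ is the rank of $F$. It equals
$s_G(\overline R)-d(F)$ for each of them (see \S\ref{Sprelim}).

The main theorem of Gruenberg and Linnell \cite{GL} is the formula
\begin{equation}\label{EGL}
d_G(M)=\max_p\sum_{i=1}^nd_{G_i}(M_i/pM_i),
\end{equation}
with $p$ running over the primes, for a restricted class of modules
$M_i$. Our main result, Theorem \ref{Tmain}, expresses $s_G(M)$ exactly
in terms of the separate modules $M_i$, with no assumption on the
groups or the modules. In particular it gives $\adef$ for every free
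product of finitely presented groups. Here are two concrete
products of the method. Throughout, $\ell$ denotes a prime or $0$,
and $\F_0=\Q$ and $\F_\ell M=\F_\ell\otimes_\Z M$.

\begin{Prop}\label{Pbounds}
For all $G$ and $M$ as in \eqref{Einduced},
\[
\max_\ell\sum_is_{G_i}(\F_\ell M_i)\le d_G(M)\le
\max_\ell\sum_id_{G_i}(\F_\ell M_i)+\max_id_{G_i}(\Q M_i).
\]
The last term is optimal: for all $n,a\ge1$ there are examples, with
the $G_i$ free of finite rank, in which $d_{G_i}(\F_\ell M_i)=a$ for
all $i$ and $\ell$, while $d_G(M)=s_G(M)=(n+1)a$.
\end{Prop}

\begin{Prop}\label{Pcyclic}
Let $H=(C_1\times\Z^{r_1})*\dots*(C_n\times\Z^{r_n})$, with the $C_i$
non-trivial finite cyclic groups. The relation module $\overline S$ of
the natural presentation of $H$ on $\sum_i(1+r_i)$ generators satisfies
\[
d_H(\overline S)=n+\sum_i\binom{r_i}2+
\max_p\sum_{i\,:\,p\mid|C_i|}r_i .
\]
\end{Prop}

The case $r_1=\dots=r_n=1$ of Proposition \ref{Pcyclic} is in
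\cite{GL}, and for coprime orders Mannan \cite{Mannan} wrote down
explicit generators. Those groups were put forward as candidates for a
relation gap. Presentations with a relation gap have recently been
found by Bartholdi, Bridson, Mikhailov and Nicholson \cite{BBMN}. The
present paper concerns modules only and makes no claim about numbers
of relators.

\section{Review and Overview}\label{Sreview}

A finitely generated $\Z G$-module $V$ is a \emph{Swan module} if
$d_G(V)=d_G(V/pV)$ for some prime $p$. Roughly, $V$ is \emph{good}
\cite[Definition 4.3]{GL} if it has nested minimal generating sets
modulo any finite collection of primes, the smallest of which
generates $\Q V$ and needs at most one further element at each
remaining prime. Theorem 4.6 of \cite{GL} asserts \eqref{EGL} when all
$M_i$ are good and, in addition, either all are Swan modules or some
$d_{G_i}(M_i/pM_i)$ varies with $p$.

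That statement needs a correction. The inequality $\le$, which is
\cite[Theorem 4.4]{GL}, is valid. The reverse inequality is attributed
to Bergman's theory of modules over coproducts of algebras over a field
\cite{Bergman}. But free summands can be moved from one factor to
another, so that theory makes $s$ additive, and not $d$. In the
Appendix we give good Swan modules for which \eqref{EGL} fails. This is
why the general result below concerns $s_G(M)$. Over $\Z$, Bergman's
structure theorems themselves fail; see Nicholson
\cite[\S9]{Nicholson}.

In place of nested generating sets we use, for each prime $p$, a
sequence of finite sets leading from a generating set of $\Q M_i$ to one
of $M_i/pM_i$. Every finitely generated module has such sequences.
Their sizes $\tau_i(p,t)$, $t=0,1,2,\dots$, form a \emph{profile} of
$M_i$ (Definition \ref{Dsystem}). Theorem \ref{Tmain} states that
\[
s_G(M)=\min_{\tau_1,\dots,\tau_n}\ \sup_{p,t}\ \sum_{i=1}^n\tau_i(p,t),
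\]
where $\tau_i$ runs over the stable profiles of $M_i$. Unstabilised
profiles give an upper bound for $d_G(M)$ itself (Theorem
\ref{Tupper}). We do not have an exact formula for $d_G(M)$ in complete
generality, but we do in the next two theorems. The first settles the
case of finite factors, including the modules excluded in \cite{GL}.

\begin{Thm}\label{Tfinite}
In \eqref{Einduced}, let the $G_i$ be finite and let at least two of
the $M_i$ be non-zero. Put $\delta=\max_p\sum_id_{G_i}(M_i/pM_i)$. If
every $d_{G_i}(M_i/pM_i)$ is independent of $p$ and some
$M_i\oplus\Z G_i$ is not a Swan module, then
$d_G(M)=s_G(M)=\delta+1$. In all other cases $d_G(M)=s_G(M)=\delta$.
\end{Thm}

\begin{Thm}\label{Tinfinite}
Let $H=H_1*\dots*H_n$, where $H_i=G_i\times A_i$ and $G_i$ is any
finite group.
\begin{enumerate}[\normalfont(a)]
\item Suppose that $A_i$ can be generated by $r_i$ elements, where
$r_i$ is its first Betti number. With $W_i=\Delta G_i\oplus\Z^{r_i}$,
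\[
d_H(\Delta H)=\max_p\sum_id_{G_i}(W_i/pW_i).
\]
\item Suppose that $A_i$ has a presentation with $r_i$ generators and
$l_i$ relators, where $r_i,l_i$ are its first and second Betti numbers.
Take any finite presentations $G_i=F_i/R_i$, and let $\overline S$ be
the relation module of $H$ on the generators of all the $F_i$ and $A_i$.
With $W_i=\overline R_i\oplus(\Delta G_i)^{r_i}\oplus\Z^{l_i}$,
\[
d_H(\overline S)=\max_p\sum_id_{G_i}(W_i/pW_i),
\]
and this presentation attains $\adef(H)$.
\end{enumerate}
\end{Thm}

Part (a) removes both hypotheses on the finite groups from
\cite[Theorem 6.5]{GL}. Part (b) applies when $A_i$ is free abelian,
with $l_i=\binom{r_i}2$, and also when $A_i$ is a right-angled Artin
group or an orientable surface group. The free abelian case, for
suitably restricted $G_i$, was conjectured at the end of
\cite[\S2]{GL}.

The general results are proved in \S\ref{Smain}, and the two theorems
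above in \S\ref{Sfinite} and \S\ref{Sinfinite}. The examples in the
Appendix are not used in these proofs.

\section{Preliminaries}\label{Sprelim}

Modules are right modules, $KM$ means $K\otimes_\Z M$, and $\Z_p,\Q_p$
are the $p$-adic integers and numbers. We use one symbol for an element
of $M$ and its image in $KM$. Tuples are rows, with matrices acting on
the right.

The sequence $d_G(V\oplus(KG)^k)-k$ is non-negative and non-increasing,
so $s_G(V\oplus KG)=s_G(V)+1$. By Schanuel's lemma,
$s_G(\overline R)-d(F)$ is therefore the same for all finite
presentations of $G$. Adjoining a trivial generator adds a free summand
to $\overline R$, so this number is $\adef(G)$.

Let $E_d(\Lambda)$ be the group generated by the elementary $d\times d$
matrices $e_{jk}(u)$ over a ring $\Lambda$. For a subring $\Lambda_0$,
let $GE_d(\Lambda_0,\Lambda)$ be the group generated by $E_d(\Lambda)$
and the invertible diagonal matrices over $\Lambda_0$. The latter
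normalise $E_d(\Lambda)$, and $\diag(u,u^{-1})\in E_2(\Lambda)$. Hence
each element of $GE_d(\Lambda_0,\Lambda)$ has the form
$\diag(u,1,\dots,1)g$ with $u\in\Lambda_0^\times$ and
$g\in E_d(\Lambda)$, and $u$ may be put in any prescribed position.

We need four standard facts about a finite group $\Gamma$. Here $K$ is
a field or $\Z_p$, and modules are finitely generated.
\begin{enumerate}[\normalfont(f1)]
\item Two generating $d$-tuples of a $K\Gamma$-module $V$ differ by an
element of $GL_d(K\Gamma)$, and $s_\Gamma(V)=d_\Gamma(V)$.
\item $GL_d(K\Gamma)=GE_d(K\Gamma,K\Gamma)$.
\item For $d\ge2$, the kernel of
$GL_d(\Q_p\Gamma)\to K_1(\Q_p\Gamma)$ is $E_d(\Q_p\Gamma)$.
\item A $\Z\Gamma$-module $W$ has
$d_\Gamma(\Q W)\le d_\Gamma(W/pW)=d_\Gamma(\Z_pW)$, with equality for
almost all $p$.
\end{enumerate}
Fact (f1) follows from projective covers and the Krull--Schmidt theorem
\cite[\S6]{CR}. For (f2) and (f3) see \cite[\S40]{CR} and
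\cite{Vaserstein}. Fact (f4) is \cite[Lemma 3.3]{GL} together with
Nakayama's lemma.

Now let $G$ be any group and $M$ a finitely generated $\Z G$-module.
Give $\Q_pM$ the topology, possibly non-Hausdorff, in which the images
of the $p^k\Z_pM$ are a base of neighbourhoods of $0$, and do the same
for $\Q_pG$. The action $\Q_pM\times\Q_pG\to\Q_pM$ is continuous. For a
given $d$, let $U_p\subseteq(\Q_pM)^d$ be the image of the set of tuples
in $(\Z_pM)^d$ that generate $M/pM$. This set is open. The next lemma
adapts the patching familiar from the theory of lattices over orders.

\begin{Lem}\label{Lpatch}
Let $y$ be a generating $d$-tuple of $\Q M$. Then $d_G(M)\le d$ if
either
\begin{enumerate}[\normalfont(a)]
\item $y\in U_p\,E_d(\Q_pG)$ for every prime $p$, or
\item some entry of $y$ is fixed by a subgroup $\Gamma$ of $G$, and
$y\in U_p\,GE_d(\Q_p\Gamma,\Q_pG)$ for every prime $p$.
\end{enumerate}
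\end{Lem}

\begin{proof}
As $M$ is finitely generated, $y$ is the image of a generating tuple
$y'$ of $\Z[1/m]M$ for some $m\ge1$.

(a) For each $p\mid m$ choose $g_p\in E_d(\Q_pG)$ with $yg_p\in U_p$.
By inserting factors $e_{jk}(0)$, write all the $g_p$ as products of
elementary matrices with the same sequence of positions $(j,k)$. Since
$\Z[1/m]$ is dense in $\prod_{p\mid m}\Q_p$ and $U_p$ is open, we can
approximate the entries of the factors to obtain
$g\in E_d(\Z[1/m]G)$ with $yg\in U_p$ for all $p\mid m$. Say $yg$ is
the image of $z_p\in(\Z_pM)^d$, which generates $M/pM$. Tensoring $M$
with the exact sequence
\[
\Z\longrightarrow\Z[1/m]\oplus\bigoplus_{p\mid m}\Z_p
\longrightarrow\bigoplus_{p\mid m}\Q_p\longrightarrow0
\]
gives $x\in M^d$ mapping to $y'g$ and to every $z_p$. The quotient of
$M$ by the submodule generated by $x$ is killed by a power of $m$ and
is $p$-divisible for each $p\mid m$. So it is zero.

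(b) Say $y_1$ is fixed. A unit of $\Q_p\Gamma$ acts on $y_1$ through
its augmentation. Hence
$(c_py_1,y_2,\dots,y_d)\in U_pE_d(\Q_pG)$ for some
$c_p\in\Q_p^\times$. We can take $c_p=1$ for $p\nmid m$, because then
$y\in U_p$. Choose $c\in\Q^\times$ with $c/c_p\in\Z_p^\times$ for all
$p$. Diagonal matrices with entries in $\Z_p^\times$ preserve
$U_pE_d(\Q_pG)$, so (a) applies to $(cy_1,y_2,\dots,y_d)$.
\end{proof}

For the remainder of this section $G$ and $M$ are as in
\eqref{Einduced}. We identify $M_i$ with $M_i\otimes1$. The following
is Higman's linearisation trick \cite{Higman}.

\begin{Lem}\label{Llinear}
There are $k_i\ge0$ such that, with $N_i=M_i\oplus(\Z G_i)^{k_i}$, the
module $\bigoplus_iN_i\otimes_{\Z G_i}\Z G$ is generated by
$s_G(M)+\sum_ik_i$ elements of $N_1\oplus\dots\oplus N_n$.
\end{Lem}

\begin{proof}
After adding a free summand to $M_1$, we may assume that $M$ has
$s_G(M)$ generators. Write each as a finite sum of terms $v\otimes g$,
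with $v$ in some $M_j$ and $g\in G$. We use induction on the total
syllable length of the elements $g$ occurring. If this is positive,
some generator is $x=x'+v\otimes gh$, with $h\in G_i$ and $g$ shorter
than $gh$. Add a free summand $f\Z G_i$ to $M_i$, and replace $x$ by
the two elements $x'+fh\otimes1$ and $f\otimes1-v\otimes g$. The
submodule generated by the new list contains $x$, hence $M$, hence $f$.
The total length has decreased.
\end{proof}

\begin{Lem}\label{Lflag}
Let $K$ be a field, $A$ a $K$-space of dimension $e$, and
$f_i\colon A\to V_i$ linear maps to $KG_i$-modules. Suppose that the
elements $\sum_if_i(a)$, $a\in A$, generate
$V=\bigoplus_iV_i\otimes_{KG_i}KG$. Then $f_i(A)$ generates $V_i$, and
there are a complete flag $0=A_0\subset A_1\subset\dots\subset A_e=A$
and labels $o(1),\dots,o(e)\in\{1,\dots,n\}$ such that
\begin{equation}\label{Eflag}
f_i(A_t)\subseteq f_i(A_{t-1})KG_i\qquad\text{whenever }i\ne o(t).
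\end{equation}
\end{Lem}

\begin{proof}
The quotient $(V_i/f_i(A)KG_i)\otimes_{KG_i}KG$ of $V$ kills the
generators, which gives the first claim. For the second, let $e>0$. It
is enough to find $a\ne0$ with $f_i(a)\ne0$ for at most one $i$. We can
then take $A_1=Ka$ and apply induction to the maps
$A/A_1\to V_i/f_i(a)KG_i$.

Suppose there is no such $a$. Then some $V_j$ contains an element
$v\ne0$. Write
\[
v\otimes1=\sum_{g\in S}\sum_if_i(a_g)\otimes g
\]
with $S\subseteq G$ finite and non-empty and all $a_g\ne0$. The space
$V$ is the direct sum of the subspaces $V_i\otimes g$, indexed by the
cosets $G_ig\in\bigsqcup_iG_i\backslash G$. Joining each $g\in G$ to its
$n$ cosets $G_ig$ produces a tree. Consider the finite forest formed by
the edges $\{g,G_ig\}$ with $g\in S$ and $f_i(a_g)\ne0$. Every $g\in S$
has degree at least two in it, so at least two cosets are leaves. At a
leaf the component of the double sum is a single non-zero term. But
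$v\otimes1$ has only one non-zero component, a contradiction.
\end{proof}

If \eqref{Eflag} holds and $a_t\in A_t\setminus A_{t-1}$ for each $t$,
then induction on $t$ shows that
\begin{equation}\label{Espan}
\{f_i(a_u)\mid u\le t,\ o(u)=i\}\quad\text{generates}\quad
f_i(A_t)KG_i .
\end{equation}
In particular $\sum_id_{G_i}(V_i)\le e$. Taking $V_i=\F_\ell N_i$, with
$N_i$ from Lemma \ref{Llinear}, we recover the following consequence of
Bergman's theory.

\begin{Cor}\label{Clower}
$\sum_is_{G_i}(\F_\ell M_i)\le s_G(M)$ for every $\ell$.
\end{Cor}

\section{The Main Technical Result}\label{Smain}

Let $M$ be a finitely generated module over $\Z G$, where $G$ is any
group. For $X\subseteq M$, let $\sat(X)$ be the submodule of elements
having a non-zero integer multiple in $X\Z G$. Call $X$
\emph{$p$-dense} if $\sat(X)+pM=M$. In that case $\sat(X)+p^kM=M$ for
all $k$. A subset that generates either $\Q M$ or $M/pM$ is $p$-dense.

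\begin{Def}\label{Dsystem}
A \emph{generating system} for $M$ is a family of finite subsets
$X_{p,t}\subseteq M$, indexed by primes $p$ and integers $t\ge0$, such
that
\begin{enumerate}[\normalfont(s1)]
\item $X_{p,0}$ is independent of $p$ and generates $\Q M$;
\item $X_{p,t}\cap X_{p,t+1}$ is $p$-dense for all $p$ and $t$;
\item for each $p$ the sequence $X_{p,t}$ is eventually constant, and
its final value generates $M/pM$.
\end{enumerate}
The function $\tau(p,t)=|X_{p,t}|$ is a \emph{profile} of $M$. A
\emph{stable profile} of $M$ is a function $\tau-k$, where $k\ge0$ and
$\tau$ is a profile of $M\oplus(\Z G)^k$.
\end{Def}

For example, suppose that $y$ generates $\Q M$ and $z_p$ generates
$M/pM$ for each $p$. Then the sequences
$\{y\},\{y,z_p\},\{z_p\},\{z_p\},\dots$ form a generating system. If
$M$ is not cyclic, the next theorem shows that a set of size at least
two cannot be avoided. So profiles detect obstructions that the numbers
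$d_G(\F_\ell M)$ miss.

\begin{Thm}\label{Tupper}
Let $G_1,\dots,G_n$ be subgroups of any group $G$, and let the
$\Z G$-module $M$ be generated by finitely generated
$\Z G_i$-submodules $M_i$. If $\tau_i$ is a profile of $M_i$, then
\[
d_G(M)\le\sup_{p,t}\sum_{i=1}^n\tau_i(p,t).
\]
\end{Thm}

\begin{proof}
We may assume that the supremum $d$ is finite. Let $X_{p,t}$ be the
union of the corresponding members of the $n$ given systems. A union
$X$ of $p$-dense subsets of the $M_i$ is $p$-dense in $M$, because the
$\Z G$-submodule $\sat(X)+pM$ contains every $M_i$. So the $X_{p,t}$
form a generating system for $M$ with $|X_{p,t}|\le d$.

Let $y\in M^d$ list $X_{p,0}$, padded with zeros. Fix $p$. Starting from
$x^0=y$, choose $x^t\in M^d$ listing $X_{p,t}$, padded with zeros, so
that the elements of $Z_t=X_{p,t}\cap X_{p,t+1}$ occupy the same
positions in $x^t$ and $x^{t+1}$. The set $\Omega=U_pE_d(\Q_pG)$ is
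open and invariant under $E_d(\Q_pG)$. By (s3) it contains $x^t$ for
large $t$.

Suppose that $x^{t+1}\in\Omega$. We have $M=\sat(Z_t)+p^kM$ for all
$k$. So, by adding $\Q G$-combinations of the entries in $Z_t$ to the
other entries of $x^t$, we can move $x^t$ into any neighbourhood of
$x^{t+1}$. Hence $x^t\in\Omega$. By descending induction $y\in\Omega$.
This holds for every $p$, and Lemma \ref{Lpatch}(a) applies.
\end{proof}

For free products this bound is stably exact.

\begin{Thm}\label{Tmain}
Let $G=G_1*\dots*G_n$, where the $G_i$ are arbitrary groups. Let $M_i$
be any finitely generated $\Z G_i$-module and
$M=\bigoplus_iM_i\otimes_{\Z G_i}\Z G$. Then
\[
s_G(M)=\min_{\tau_1,\dots,\tau_n}\ \sup_{p,t}\ \sum_{i=1}^n\tau_i(p,t),
\]
where $\tau_i$ runs over the stable profiles of $M_i$.
\end{Thm}

\begin{proof}
Theorem \ref{Tupper}, applied to modules $M_i\oplus(\Z G_i)^{k_i}$,
gives the inequality $\le$. For the converse take $k_i$ and $N_i$ from
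Lemma \ref{Llinear} and put $e=s_G(M)+\sum_ik_i$. We shall construct
generating systems for the $N_i$ whose profiles have sum at most $e$.
The generators in Lemma \ref{Llinear} define homomorphisms
$f_i\colon A=\Z^e\to N_i$ which satisfy the hypothesis of Lemma
\ref{Lflag} over every field.

Apply that lemma over $\Q$ and intersect the flag with $A$. We obtain
subgroups $0=A_0\subset\dots\subset A_e=A$ with $A_t/A_{t-1}\cong\Z$,
labels $o(t)$, and an integer $m\ge1$ such that
\[
mf_i(A_t)\subseteq f_i(A_{t-1})\Z G_i\qquad\text{for }i\ne o(t).
\]
For $p\nmid m$, the reduction of this flag modulo $p$ satisfies
\eqref{Eflag}; put $o_p(t)=o(t)$.

For $p\mid m$, Lemma \ref{Lflag} over $\F_p$ gives a second labelled
flag in $A/pA$. Any two complete flags have a common adapted basis.
Thus $A/pA$ has a basis $c_{p,1},\dots,c_{p,e}$ which is adapted in this
order to the reduction of $(A_t)$, and in some order to the second flag.
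Let $o_p(t)$ be the label of the step of the second flag at which
$c_{p,t}$ enters. Fix $b_t\in A_t$ generating $A_t/A_{t-1}$, and rescale
$c_{p,t}$ so that it lies in the image of $b_t+A_{t-1}$. By the Chinese
remainder theorem there is $a_t\in b_t+A_{t-1}$ reducing to $c_{p,t}$
for all $p\mid m$ at once.

For each $i$, each prime $p$ and $0\le t\le e$, set
\[
T_{i,p}(t)=\{f_i(a_u)\mid u\le t,\ o(u)=i\}\ \cup\
\{f_i(a_u)\mid u>t,\ o_p(u)=i\}.
\]
Each $u$ contributes for just one $i$, so $\sum_i|T_{i,p}(t)|\le e$.
The set $T_{i,p}(e)$ does not depend on $p$, and it generates $\Q N_i$
by \eqref{Espan}. The set $T_{i,p}(0)$ generates $N_i/pN_i$, by
\eqref{Espan} over $\F_p$.

By \eqref{Espan} over $\Q$, the submodule $\sat(T_{i,p}(t))$ contains
$f_i(a_u)$ for all $u\le t$. It therefore contains $T_{i,p}(0)$, so
$T_{i,p}(t)$ is $p$-dense. The sets $T_{i,p}(t)$ and $T_{i,p}(t-1)$
can differ only in the element $f_i(a_t)$. Hence one contains the other,
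and their intersection is $p$-dense. It follows that the sequences
\[
T_{i,p}(e),\ T_{i,p}(e-1),\ \dots,\ T_{i,p}(0),\ T_{i,p}(0),\ \dots
\]
form the required generating system for $N_i$.
\end{proof}

The sets $X_i$ constructed at the start of the proof of
\cite[Theorem 4.4]{GL}, enlarged at $t=1$ to generating sets modulo $p$,
are generating systems with a single step. In this way Theorem
\ref{Tupper} contains that result. By Corollary \ref{Clower},
\cite[Theorem 4.6]{GL} is correct under the extra assumption that
$s_{G_i}(\F_pM_i)=d_{G_i}(\F_pM_i)$ for all $i$ and $p$. This holds for
finite factors, by (f1).

\begin{proof}[Proof of Proposition \ref{Pbounds}]
The lower bound follows from Corollary \ref{Clower}. Let $Y_i$ and
$Z_{i,p}$ be smallest subsets of $M_i$ generating $\Q M_i$ and
$M_i/pM_i$ respectively. For a given $p$, number the factors so that
those with $|Z_{i,p}|\le|Y_i|$ come first. In the $i$th factor take the
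set $Y_i$ for $t<i$, the set $Y_i\cup Z_{i,p}$ for $t=i$, and $Z_{i,p}$
for $t>i$. As $p$ varies, this defines generating systems. The numbers
\[
\sigma_t=\sum_{i\le t}|Z_{i,p}|+\sum_{i>t}|Y_i|\qquad(0\le t\le n)
\]
first decrease and then increase, so
$\sigma_t\le\max\{\sigma_0,\sigma_n\}$. For $1\le t\le n$ the sum of
the profiles is at most $\sigma_t+|Y_t|$. Theorem \ref{Tupper} now gives
the upper bound. Optimality is Proposition \ref{Psharp}.
\end{proof}

\section{Finite Free Factors}\label{Sfinite}

In this section $G$ and $M$ are as in \eqref{Einduced}, with all $G_i$
finite. Put
\[
a_i=d_{G_i}(\Q M_i),\qquad b_i(p)=d_{G_i}(M_i/pM_i),\qquad
\delta=\max_p\sum_ib_i(p).
\]
By (f4) we have $\delta\ge\sum_ia_i$, with equality exactly when every
$b_i(p)$ is independent of $p$.

\begin{Lem}\label{Lspare}
$\delta\le s_G(M)\le d_G(M)\le\max\{\delta,\,1+\sum_ia_i\}$.
\end{Lem}

\begin{proof}
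The first inequality follows from Corollary \ref{Clower} and (f1). Let
$d$ be the right hand side. Concatenate generating $a_i$-tuples of the
$\Q M_i$ and pad with zeros to obtain a $d$-tuple $y$. At least one zero
is added. Given $p$, allot $b_i(p)-a_i$ of the zeros to the $i$th block.
By (f1), (f2) and (f4), diagonal and elementary matrices over
$\Q_pG_i$ carry the enlarged block to the image of a generating tuple
of $\Z_pM_i$. So $y\in U_p\,GE_d(\Q_pG,\Q_pG)$. A zero entry is fixed by
$G$, so Lemma \ref{Lpatch}(b) applies with $\Gamma=G$.
\end{proof}

For $\delta>\sum_ia_i$ this recovers the result of \cite{GL} on finite
factors. In the remaining case we need Theorem \ref{Tmain}.

\begin{Lem}\label{Lborder}
Suppose that $\delta=\sum_ia_i\ge2$; the case $n=1$ is allowed. The
following are equivalent:
\begin{enumerate}[\normalfont(a)]
\item $d_G(M)=\delta$;
\item $s_G(M)=\delta$;
\item $s_{G_i}(M_i)=a_i$ for all $i$.
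\end{enumerate}
\end{Lem}

\begin{proof}
Lemma \ref{Lspare} shows that (a) implies (b).

Assume (b). By Theorem \ref{Tmain}, some modules
$N_i=M_i\oplus(\Z G_i)^{k_i}$ have profiles whose sum is at most
$\sum_i(a_i+k_i)$. A $p$-dense subset of $N_i$ generates $\Q N_i$,
because no non-zero free abelian group is $p$-divisible. So it has at
least $a_i+k_i$ elements. The profile of $N_i$ is therefore constant
with value $a_i+k_i$, and Theorem \ref{Tupper} gives
$d_{G_i}(N_i)\le a_i+k_i$. This proves (c).

Assume (c), and fix $i$ with $M_i\ne0$, so that $a_i\ge1$. For some $k$
the module $M_i\oplus(\Z G_i)^k$ has a generating $(a_i+k)$-tuple $x$.
Let $f$ be the basis of the free summand. Choose generating
$a_i$-tuples $y^i$ of $\Q M_i$ and $z^i_p$ of $\Z_pM_i$. By (f1) and
(f2), after multiplying their first entries by units we have
\[
x\in(y^i,f)\,E_{a_i+k}(\Q G_i),\qquad
x\in(z^i_p,f)\,E_{a_i+k}(\Z_pG_i).
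\]
Hence $(z^i_p,f)=(y^i,f)h$ with $h\in E_{a_i+k}(\Q_pG_i)$. Comparing
components in the free summand gives
$h=\left(\begin{smallmatrix}h_i&*\\0&1\end{smallmatrix}\right)$ and
$z^i_p=y^ih_i$. Thus $h_i$ is invertible and trivial in
$K_1(\Q_pG_i)$. Since $\delta\ge2$, (f3) shows that the
$\delta\times\delta$ matrix with $h_i$ in the $i$th diagonal block and
the identity elsewhere lies in $E_\delta(\Q_pG_i)$. So the concatenation
of the $y^i$ satisfies Lemma \ref{Lpatch}(a), and (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tfinite}]
By Lemma \ref{Lspare} we may assume that $\delta=\sum_ia_i$, and then
$\delta\le s_G(M)\le d_G(M)\le\delta+1$. Each non-zero $M_i$ has
$a_i\ge1$, so $\delta\ge2$. By Lemma \ref{Lborder}, both numbers are
$\delta$ if $s_{G_i}(M_i)=a_i$ for all $i$, and both are $\delta+1$
otherwise. Finally, $s_{G_i}(M_i)=a_i$ if and only if
$M_i\oplus\Z G_i$ is a Swan module. This is clear for $M_i=0$, and
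otherwise it is Lemma \ref{Lborder} for the single module
$M_i\oplus\Z G_i$.
\end{proof}

\section{Infinite Free Factors}\label{Sinfinite}

The argument of Lemma \ref{Lspare} extends to modules built in layers
from modules over a finite subgroup.

\begin{Lem}\label{Llayers}
Let $G$ be a finite subgroup of a group $H$, and let
$0=L_0\subseteq\dots\subseteq L_k=L$ be $\Z H$-modules. Suppose that
$L_j/L_{j-1}$ is generated over $\Z H$ by the image of a
$\Z G$-homomorphism $\theta_j$ from a finitely generated
$\Z G$-module $B_j$. Put $W=\bigoplus_jB_j$ and $a=d_G(\Q W)$.

Then $\Q L$ has a generating $a$-tuple $y$ with the following property.
For each prime $p$, with $b=d_G(W/pW)$, there is
$g\in GL_b(\Q_pH)$ such that $(y,0,\dots,0)g\in U_p$, and
$g\in GE_b(\Q_pG,\Q_pH)$ if $b\ge2$. If $\Q W$ is a quotient of
$\Q\oplus(\Q G)^{a-1}$, then $y_1$ can be chosen fixed by $G$.
\end{Lem}

\begin{proof}
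Let $K$ be $\Q$ or $\Q_p$. Regard a $b$-tuple in $KL$ as a
$KG$-homomorphism $\xi\colon(KG)^b\to KL$, and extend it to $(KH)^b$.
Call $\xi$ \emph{triangular} if there are a decomposition
$(KG)^b=V_1\oplus\dots\oplus V_{k+1}$ and isomorphisms
$\iota_j\colon V_j\to KB_j$, for $j\le k$, such that $\xi$ maps $V_j$
into $KL_j$ by a lift of $\theta_j\iota_j$. Then
$\xi(V_1\oplus\dots\oplus V_j)$ generates $KL_j$.

Since $\Q G$ is semisimple, there is a triangular $a$-tuple $y$ over
$\Q$ vanishing on $V_{k+1}$. Under the last hypothesis of the lemma we
can let $V_{k+1}$ contain the augmentation ideal of the first summand
$\Q G$, and then $y_1$ is fixed. Padding $y$ with zeros gives a
triangular $b$-tuple $\xi$ over $\Q_p$.

As $\Z_pW$ has $b$ generators,
$(\Z_pG)^b=P_1\oplus\dots\oplus P_{k+1}$, where $P_j$ is a projective
cover of $\Z_pB_j$ for $j\le k$. Lift
$P_j\to\Z_pB_j\to\Z_p(L_j/L_{j-1})$ to $\Z_pL_j$, and send $P_{k+1}$ to
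zero. The resulting tuple generates $\Z_pL$, so its image $\xi'$ lies
in $U_p$. It is triangular, because $\Q_pP_j\to\Q_pB_j$ splits.

We now compare $\xi$ and $\xi'$. After composing $\xi$ with an element
of $GL_b(\Q_pG)$, we may assume that they have the same $V_j$ and
$\iota_j$. Then $(\xi'-\xi)(V_j)\subseteq\Q_pL_{j-1}$ for all
$j\le k+1$. By projectivity, $\xi'=\xi\circ(1+\psi)$ for an endomorphism
$\psi$ of $(\Q_pH)^b$ mapping each $V_j$ into
$(V_1\oplus\dots\oplus V_{j-1})\Q_pH$. The matrix $1+\psi$ is a product
of invertible matrices $1+\phi$ with
$\phi=(1-\epsilon)\phi\epsilon$, where $\epsilon$ is the projection onto
some $V_j$.

By (f2), it remains to show that $1+\phi\in GE_b(\Q_pG,\Q_pH)$ when
$b\ge2$. Conjugating by $GL_b(\Q_pG)$, we may assume by semisimplicity
that $\epsilon=\diag(\epsilon_1,\dots,\epsilon_b)$. Then
$\phi_{ij}\phi_{jl}=0$ for all $i,j,l$. So $1+\phi$ is the product of
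the $e_{ij}(\phi_{ij})$, $i\ne j$, and of diagonal matrices with one
non-trivial entry $1+\phi_{jj}$. Put $u=\phi_{jj}$ and $v=\epsilon_j$.
Then $uv=u$ and $vu=0$, whence
\[
\diag(1+u,1)=e_{12}(-u)\,e_{21}(-v)\,e_{12}(u)\,e_{21}(v).\qedhere
\]
\end{proof}

We apply this first to a single factor.

\begin{Prop}\label{Pfactor}
Let $H=G\times A$ and $W$ be as in Theorem \ref{Tinfinite} with $n=1$.
Let $L$ be $\Delta H$ in case \textup{(a)} and $\overline S$ in case
\textup{(b)}. Then $L$ and $W$ satisfy the hypotheses of the first
paragraph of Lemma \ref{Llayers}, and $L\otimes_{\Z A}\Z\cong W$. If
moreover $d_G(W/pW)=a$ for all $p$, then $d_H(L)\le a$.
\end{Prop}

\begin{proof}
Put $q=1$ in case (a) and $q=2$ in case (b). Let $P$ and $C$ be free
resolutions of $\Z$ over $\Z G$ and $\Z A$, beginning with the terms
given by the chosen generators and, for $A$ in case (b), the chosen
relators. The modules $D_j=\coker(P_{j+1}\to P_j)$ are $\Z$, $\Delta G$
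and $\overline R$ for $j=0,1,2$. The complex $T=P\otimes_\Z C$ is a free
resolution over $\Z H$, and $L=\coker(T_{q+1}\to T_q)$.

For $j\le q$ let $c_j$ be the rank of $C_j$, so that
$W=\bigoplus_{j\le q}D_{q-j}^{\,c_j}$. Filter $L$ by the images of
$\bigoplus_{u\le j}P_{q-u}\otimes C_u$. The factors are quotients of the
modules $D_{q-j}\otimes C_j$, which gives the first claim. For $j\le q$
the number $c_j$ is the $j$th Betti number of $A$. So the differentials
of $C\otimes_{\Z A}\Z$ leaving degrees at most $q+1$ vanish, and hence
$L\otimes_{\Z A}\Z\cong W$.

Now let $d_G(W/pW)=a$ for all $p$. If $G=1$, then $W\cong\Z^a$ and the
filtration gives $d_H(L)\le a$. If $A=1$, then $L=W$ is the augmentation
ideal or a relation module of a finite group, and these are Swan modules
\cite[\S7]{Gruenberg}. So assume that $G\ne1$ and $r\ge1$. We have
$\Q W\cong\Q^\alpha\oplus(\Q\Delta G)^\beta$, where $(\alpha,\beta)$ is
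$(r,1)$ in case (a) and $(d(F)+l,\ d(F)-1+r)$ in case (b). Thus
$\beta\ge1$ and $a=\max\{\alpha,\beta\}$.

Suppose that $\alpha\le\beta$, and take a subgroup $\Gamma\le G$ of
prime order $p$. The kernel $J$ of an epimorphism
$(\Z_pG)^\beta\to\Z_pW$ is then a lattice with trivial action, so
$\widehat H^0(\Gamma,\Z_pW)\cong H^1(\Gamma,J)=0$. But $W$ has a summand
$\Z$ or $\overline R$, and both $\widehat H^0(\Gamma,\Z)$ and
$\widehat H^0(\Gamma,\overline R)\cong\widehat H^{-2}(\Gamma,\Z)$ have
order $p$. This contradiction shows that $a=\alpha>\beta\ge1$. Hence
$a\ge2$ and $\Q W$ is a quotient of $\Q\oplus(\Q G)^{a-1}$. Lemmas
\ref{Llayers} and \ref{Lpatch}(b) give $d_H(L)\le a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tinfinite}]
The module in question is
$M=\bigoplus_iM_i\otimes_{\Z H_i}\Z H$, where $M_i$ is the module $L$ of
Proposition \ref{Pfactor} for $H_i$. Put $a_i=d_{G_i}(\Q W_i)$,
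$b_i(p)=d_{G_i}(W_i/pW_i)$ and $\delta=\max_p\sum_ib_i(p)$. Extension of
scalars along $H\to G=G_1*\dots*G_n$ takes $M$ to
$\bigoplus_iW_i\otimes_{\Z G_i}\Z G$. So $s_H(M)\ge\delta$ by Lemma
\ref{Lspare}.

If $\delta=\sum_ia_i$, then
$d_H(M)\le\sum_id_{H_i}(M_i)\le\delta$ by Proposition \ref{Pfactor}. If
$\delta>\sum_ia_i$, concatenate the tuples given by Lemma \ref{Llayers}
for the $M_i$, and pad with zeros to a $\delta$-tuple $y$. For each $p$,
allotting $b_i(p)-a_i$ zeros to the $i$th block shows that
$y\in U_p\,GE_\delta(\Q_pH,\Q_pH)$. As $y$ has a zero entry, Lemma
\ref{Lpatch}(b) gives $d_H(M)\le\delta$.

Thus $d_H(M)=s_H(M)=\delta$, which also proves the claim about
$\adef(H)$.
\end{proof}

Lemma \ref{Llayers} and Proposition \ref{Pfactor} also give
$d_{H_i}(M_i/pM_i)=b_i(p)$. So Theorem \ref{Tinfinite} says that
\eqref{EGL} holds for these modules, and it evaluates the terms.

For Proposition \ref{Pcyclic} we have
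$W_i=\Z^{1+\binom{r_i}2}\oplus(\Delta C_i)^{r_i}$. If $p$ divides
$|C_i|$, each summand $\Z$ or $\Delta C_i$ is cyclic and maps onto the
trivial module $\F_p$, so $b_i(p)=1+\binom{r_i}2+r_i$. Otherwise
$b_i(p)=\max\{1+\binom{r_i}2,\,r_i\}=1+\binom{r_i}2$. The stated formula
follows.

\section{Appendix}\label{Sappendix}

Our first example is an instance of Stafford's construction of stably
free ideals \cite{Stafford}. For such modules over the Klein bottle
group, and for the choice of polynomial, compare \cite{HM,MannanKlein}.

\begin{Prop}\label{Pcounter}
Formula \eqref{EGL} can fail when $n=2$ and $M_1,M_2$ are good Swan
modules.
\end{Prop}

\begin{proof}
Let $G_1=\langle x,t\mid t^{-1}xt=x^{-1}\rangle$, $u=x^3-x-1$ and
$\bar u=t^{-1}ut$. Since $u+x^3\bar u=-x(x+1)$ and $u(-1)=-1$, the
elements $u,\bar u$ are comaximal in $\Z[x^{\pm1}]$. Also
$\bar u=ut-(t-1)\bar u$. So $(f,g)\mapsto uf+(t-1)g$ maps $(\Z G_1)^2$
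onto $\Z G_1$, and its kernel $M_1$ satisfies
$M_1\oplus\Z G_1\cong(\Z G_1)^2$.

Projection to $f$ identifies $M_1/pM_1$ with the right ideal $I$ of
those $\sum_jt^jf_j\in\F_pG_1$, $f_j\in\F_p[x^{\pm1}]$, for which
\[
u\sum_{j\text{ even}}f_j+\bar u\sum_{j\text{ odd}}f_j=0 .
\]
It contains $\bar u-tu$ and $t^2-1$, but no non-zero element $t^jf_j$.
Suppose that $I$ is principal. Degree span in $t$ is additive on
products, so a generator has the form $t^jf_j+t^{j+1}f_{j+1}$. It
divides $t^2-1$, so $f_j$ and $f_{j+1}$ are units. Then $u$ and $\bar u$
are associates in $\F_p[x^{\pm1}]$, which is impossible for comaximal
non-units.

Hence $d_{G_1}(M_1/pM_1)=2=d_{G_1}(M_1)$ for all $p$. A single
generating pair is minimal modulo every prime, so $M_1$ is a good Swan
module. So is $M_2=\Z G_2$, for any $G_2$. The right side of
\eqref{EGL} is $3$, but $M\cong(\Z G)^2$.
\end{proof}

The second example completes the proof of Proposition \ref{Pbounds}.
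Bounding numbers of generators from below by characteristic classes is
an idea of Swan \cite{Swan}. We use Suslin's theorem \cite{Suslin}: if
$(x_1,\dots,x_r)$ is a unimodular row over a commutative ring, then
$(x_1^{(r-1)!},x_2,\dots,x_r)$ is the first row of an invertible matrix.
We also use two properties of the $K$-theory $K'_*$ of coherent sheaves
on noetherian schemes: the localisation sequence, and invariance under
affine space bundles \cite[\S7]{Quillen}.

\begin{Prop}\label{Psharp}
For each $a\ge1$ there are a free group $\Gamma$ of finite rank and a
finitely generated $\Z\Gamma$-module $L$, with
$d_\Gamma(\F_\ell L)=a$ for all $\ell$, such that the following holds
for every $n\ge1$. If each pair $(G_i,M_i)$ in \eqref{Einduced} is a
copy of $(\Gamma,L)$, then $d_G(M)=s_G(M)=(n+1)a$.
\end{Prop}

\begin{proof}
Put $r=2a$, $N=(r-1)!$, $B=\Z[t^{\pm1}]$, $z=2t$ and
\[
\Lambda=B[x_1,\dots,x_r,y_1,\dots,y_r]\Big/
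\Bigl(\sum_jx_jy_j-z(1-z)\Bigr).
\]
Over $\Lambda[1/z(1-z)]$ the linear forms $(1,0,\dots,0)$ and
$(x_1^N,x_2,\dots,x_r)$ differ by an invertible matrix, by Suslin's
theorem. Patching with this matrix gives a projective
$\Lambda$-module $P$ of rank $r$, free over $\Lambda[1/z]$ and over
$\Lambda[1/(1-z)]$. It also gives a map $\sigma\colon P\to\Lambda$ which
restricts to the first form and the second form respectively. In
$\F_\ell\Lambda$ the element $z$ is a unit if $\ell\ne2$, and $1-z$ is
a unit if $\ell=2$. So every $\F_\ell P$ is free.

We have $\Lambda/(x)=\Lambda_0\times\Lambda_1$, where
$\Lambda_0=\F_2[t^{\pm1}][y]$ corresponds to $z=0$ and
$\Lambda_1=\Z[\frac12][y]$ to $z=1$. For $k\ge1$, the defining
polynomial of $\Lambda$ is a non-zero-divisor modulo
$(x_1^k,x_2,\dots,x_r)$. So the Koszul complex of these elements over
$\Lambda$ resolves a module filtered by $k$ copies of $\Lambda/(x)$.
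Take $k=1$ and $k=N$, and note that the Koszul complex of $\sigma$ is
exact where $z$ is invertible. We obtain, in $K'_0(\Lambda)$,
\begin{equation}\label{Ekoszul}
[\Lambda_0]+[\Lambda_1]=0,\qquad
\sum_j(-1)^j\bigl[{\textstyle\bigwedge^j}P\bigr]=N[\Lambda_0].
\end{equation}

\emph{The class $[\Lambda_0]$ has infinite order.} Let $U$ and $V$ be
the complements of $\{x=0\}$ in $\operatorname{Spec}\Lambda$ and
$\operatorname{Spec}B[x]$. Then $U\to V$ is an affine space bundle, so
$K'_1(U)=K'_1(V)$. By localisation on $\operatorname{Spec}B[x]$, the
cokernel of $K'_1(B)\to K'_1(U)$ embeds in $K'_0(B)=\Z$. As $\Lambda$ is
free over $B$, this map factors through $K'_1(\Lambda)$. Localisation on
$\operatorname{Spec}\Lambda$ now shows that the kernel of
$\Z^2=K'_0(\Lambda/(x))\to K'_0(\Lambda)$ is cyclic. It contains $(1,1)$
by \eqref{Ekoszul}, so it equals $\Z(1,1)$. This proves the claim.

\emph{If $P^n\oplus Q$ is stably free, then $\rk Q\ge r$.} For a
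finitely generated projective module $E$ of constant rank put
\[
c(E)=\sum_j\bigl[{\textstyle\bigwedge^j}E\bigr]\,T^j(1-T)^{\rk E-j}
\in K_0(\Lambda)[T].
\]
This polynomial has degree at most $\rk E$, is multiplicative on direct
sums, and is $1$ for free modules. Write $c(P)=1+\eta$. The coefficients
of $\eta$ vanish over $\Lambda[1/z]$, so those of
$\eta\cdot[\Lambda]\in K'_0(\Lambda)[T]$ come from $K'_0(\Lambda/z)$.
The coefficients of $\eta$ also vanish over $\Lambda/z$, and hence
$\eta^2\cdot[\Lambda]=0$. From $c(Q)(1+\eta)^n=1$ we deduce
$c(Q)\cdot[\Lambda]=(1-n\eta)\cdot[\Lambda]$. By \eqref{Ekoszul} the
coefficient of $T^r$ on the right is $-nN[\Lambda_0]\ne0$. So
$\rk Q\ge r$.

The ring $\Sigma$ of $2\times2$ matrices over $\Lambda$ is generated by
finitely many elementary matrices. It is therefore a quotient of
$\Z\Gamma$ for a free group $\Gamma$ of finite rank. Let $L=P^2$,
regarded as a $\Sigma$-module of rows. Then
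$\F_\ell L\cong(\F_\ell\Sigma)^a$, so $d_\Gamma(\F_\ell L)=a$.

Suppose that $M\oplus(\Z G)^k$ has $e+k$ generators. Extending scalars
along $\Z G\to\Sigma$ gives an epimorphism
$\Sigma^{e+k}\to L^n\oplus\Sigma^k$. By Morita equivalence there is an
epimorphism $\Lambda^{2e+2k}\to P^n\oplus\Lambda^{2k}$. Its kernel has
rank $2e-2an$, and we have just seen that this is at least $2a$. Hence
$s_G(M)\ge(n+1)a$. The upper bound in Proposition \ref{Pbounds} gives
$d_G(M)\le(n+1)a$.
\end{proof}

\end{document}
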